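\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[square,comma]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Comparative Statics without Independence]{Monotone Comparative Statics without Independence: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raymond and Song derive monotone comparative statics for smooth non-expected utility preferences from log-supermodularity of local utilities. Their proof rests on a multidimensional aggregation theorem for the single crossing property. We replace that theorem by a short argument that uses only Fubini's theorem and the mean value theorem. It compares the marginal utilities of two agents, by means of a single constant, along the segment joining two lotteries. We also show that the original statements fail in a degenerate case, and we prove them in every other case.
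\end{abstract}

\maketitle

\section{Introduction}

Many predictions about behavior under risk say that a higher parameter, such as wealth or risk tolerance, leads to a higher action. \citet{athey} gives general conditions for such monotone comparative statics (MCS) under expected utility (EU). \citet{rs} extend them to non-EU preferences by imposing them on the local utilities of \citet{machina}. Their main results are their Propositions 6.1--6.3. The first two concern the derivative of the objective function. The third compares two arbitrary actions, and it is the one that presents a new difficulty.

The difficulty is that local utility changes along the segment between the two induced lotteries. The utility difference is therefore a double integral, over states and over mixing weights, and integration need not preserve single crossing. Raymond and Song handle this integral with the multidimensional aggregation theorem of \citet{qs12}.

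This paper shows that the second integration can be avoided. Let $W(\alpha)$ and $\hat W(\alpha)$ be the utilities of the mixture with weight $\alpha$ under a low and a high parameter. Whenever single crossing is in doubt, we find one constant $c>0$ such that
\begin{equation}\label{key}
\hat W'(\alpha)\ge c\,W'(\alpha)\qquad\text{for all }\alpha\in[0,1].
\end{equation}
Then $\hat W(1)-\hat W(0)\ge c\,(W(1)-W(0))$, and single crossing follows.

The statements need one correction. As printed, they allow the relevant derivative of local utility to vanish identically at some parameter, and there they can fail even under EU. We prove Proposition 6.3 under its original hypotheses at all other parameters. For Propositions 6.1 and 6.2, the parameters we set aside are those at which the integrand vanishes. We do not assume strict positivity or a common support.

Section \ref{sec-frame} sets up the problem. Section \ref{sec-ex} derives \eqref{key} in a few lines in the strictly positive case and gives the counterexamples. Section \ref{sec-main} states the general results, and Section \ref{sec-con} concludes. Appendices \ref{sec-lem} and \ref{sec-proofs} contain the general proof, which does not rely on Section \ref{sec-ex}.

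\section{Literature Review}

\citet{rs} obtain all three propositions from their Lemma 9.2, which they deduce from Theorem 2 of \citet{qs12}. A second proof can be assembled from two standard tools, Lemmas 2 and 5 of \citet{athey}. One first integrates out the mixing weight, which preserves log-supermodularity by the four functions theorem (\citet{ad}, \citet{kr80}). One then applies the variation diminishing property (\citet{karlin}). Our proof invokes none of these results.

It does borrow ideas from this literature. The reduction to local utilities and the integrations by parts follow Raymond and Song and, before them, Athey. Comparing two integrands through a constant that separates their ratios goes back to \citet{kr56}; see \citet{orrillo} for a recent use. Lemma \ref{lm-states} is a familiar computation from total positivity. \citet[Proposition 2]{qs09} use an inequality like \eqref{key}, with an increasing function in place of $c$, to obtain interval dominance. The ordering of ratios in Lemma \ref{lm-const} is akin to the signed-ratio monotonicity of \citet{qs12}, which \citet{cs} relate to total positivity.

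The hypothesis of Lemma \ref{lm-const} is that of the four functions theorem on an interval, for which \citet{hks} and \citet{mmr} give other proofs. That theorem yields a product inequality between integrals. Our contribution is to draw a pointwise linear inequality from the same hypothesis, which gives single crossing directly. Propositions 6.1 and 6.2 of Raymond and Song involve no mixing weight, and we claim no novelty for the argument that proves them.

\section{Framework}\label{sec-frame}

\subsection{Definitions: Risk Preferences}

Let $\Delta(Z)$ be the set of distribution functions on a compact interval $Z$.

\begin{definition}
A functional $V:\Delta(Z)\to\mathbb R$ is \textbf{Gateaux differentiable} if each $F$ has a continuous \textbf{local utility} $u(\cdot,F)$ such that
\[
V(G^t)-V(F)=t\int u(z,F)\,d\dot G(z)+o(t),\qquad \dot G=\partial_tG^t\big|_{t=0},
\]
along every segment $G^t=(1-t)F+tG$. It is \textbf{Hadamard differentiable} if this holds along every smooth path with $G^0=F$.
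\end{definition}

\subsection{Definitions: Comparative Statics}

We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. Numerical subscripts denote partial derivatives.

\begin{definition}
A function $g$ of a real variable is \textbf{SC1} if $g(s)\ge(>)\,0$ implies $g(\hat s)\ge(>)\,0$ whenever $\hat s>s$. A function $f(x,s)$ is \textbf{SC2} in $(x;s)$ if $f(\hat x,\cdot)-f(x,\cdot)$ is SC1 whenever $\hat x>x$. A function $k$ is \textbf{log-supermodular (log-spm)} if $k\ge0$ and $k(p)k(q)\le k(p\vee q)k(p\wedge q)$ for all $p,q$.
\end{definition}

Such a property holds almost everywhere (a.e.) if, for each choice of the other arguments, it holds for almost all pairs of states. Remark \ref{rem-ae} covers a weaker reading.

\subsection{The Monotone Comparative Statics Problem}

An action $x\in X\subseteq\mathbb R$ induces a distribution $H(\cdot;x)$, with density $h(\cdot;x)$, on the states $S=[\underline s,\overline s]$. Under the parameter $\theta\in\Theta\subseteq\mathbb R$, state $s$ pays $\varphi(s,\theta)$, and $F(\cdot;x,\theta)$ is the distribution of this payoff. The agent maximizes
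\[
U(x,\theta)=V_\theta(F(\cdot;x,\theta)),
\]
where $V_\theta$ has local utility $u_\theta$. This includes both models of Raymond and Song, in which $\theta$ enters either $V$ or $\varphi$. If $U$ is SC2 in $(x;\theta)$, then MCS holds (\citet{ms}).

Each result has three cases. They differ in the transform $L$ of the distribution and in the \textbf{kernel} $k$ derived from a utility $v$ over states:
\begin{enumerate}
\item $L=h$ and $k=v$;
\item $L=-H$ and $k=v_1$;
\item $L(s;x)=-\int_{\underline s}^sH(t;x)\,dt$ and $k=-v_{11}$, and the mean of $H(\cdot;x)$ does not depend on $x$.
\end{enumerate}
Integrating by parts zero, one or two times gives
\begin{equation}\label{parts}
\int v\,d\big(H(\cdot;\hat x)-H(\cdot;x)\big)=\int\big(L(\cdot;\hat x)-L(\cdot;x)\big)k\,ds,
\qquad
\int v\,dH_2=\int L_2\,k\,ds.
\end{equation}
The boundary terms vanish because total mass, and in case (3) the mean, is constant in $x$. Like Raymond and Song, we take the primitives to be smooth enough for these identities.\footnote{For the first, it suffices that $v$ be absolutely continuous in case (2), and that $v$ and $v_1$ be so in case (3). The second is used only in Proposition \ref{prop-sc1}. For it, we also let differentiation in $x$ commute with integration over states.}

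Fix $\hat x>x$. For each $\theta$ let $F^\alpha=(1-\alpha)F(\cdot;x,\theta)+\alpha F(\cdot;\hat x,\theta)$, and put
\[
W_\theta(\alpha)=V_\theta(F^\alpha),\qquad
v(s,\theta,\alpha)=u_\theta(\varphi(s,\theta),F^\alpha),\qquad
l=L(\cdot;\hat x)-L(\cdot;x).
\]
Let $k(s,\theta,\alpha)$ be the kernel of this $v$. Gateaux differentiability at $F^\alpha$, toward $F^1$ and toward $F^0$, shows that both one-sided derivatives of $W_\theta$ equal $\int u_\theta(z,F^\alpha)\,d(F^1-F^0)$. Thus $W_\theta$ is differentiable on $[0,1]$, and by \eqref{parts},
\begin{equation}\label{deriv}
W_\theta'(\alpha)=\int l(s)\,k(s,\theta,\alpha)\,ds,
\qquad
W_\theta(1)-W_\theta(0)=U(\hat x,\theta)-U(x,\theta).
\end{equation}
The hypotheses of Raymond and Song's Proposition 6.3 say that $l$ is SC1 a.e.\ and $k$ is log-spm a.e.

\section{Motivating Examples}\label{sec-ex}

\subsection{Positive Kernels}

Suppose that $k$ is strictly positive and log-spm everywhere. Choose $s_0\in S$ with $l\le0$ a.e.\ to its left and $l\ge0$ a.e.\ to its right. The ratio $k(s,\theta,\alpha)/k(s_0,\theta,\alpha)$ is nonincreasing in $(\theta,\alpha)$ for $s<s_0$ and nondecreasing for $s>s_0$. By \eqref{deriv},
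\[
W_\theta'(\alpha)/k(s_0,\theta,\alpha)\quad\text{is nondecreasing in }(\theta,\alpha).
\]
In particular, given $\theta$, there is $\alpha_0\in[0,1]$ with $W_\theta'\le0$ to its left and $W_\theta'\ge0$ to its right. For $\hat\theta>\theta$, the ratio $\rho(\alpha)=k(s_0,\hat\theta,\alpha)/k(s_0,\theta,\alpha)$ is nondecreasing, so
\[
W_{\hat\theta}'(\alpha)\ \ge\ \rho(\alpha)\,W_\theta'(\alpha)\ \ge\ \rho(\alpha_0)\,W_\theta'(\alpha).
\]
This is \eqref{key} with $c=\rho(\alpha_0)$, and it proves that $U$ is SC2.

\subsection{Vanishing Kernels}\label{sec-counter}

Let $S=[-1,1]$ and $X=\Theta=[0,1]$, and consider EU agents with Bernoulli utility $v(s,\theta)$. There is one example for each case.
\[
\begin{array}{cccccc}
\toprule
\text{Case}&2h(s;x)&v&L_2&k&U\\
\midrule
(1)&1+xs&\theta(1-s)&s/2&\theta(1-s)&\theta(1-x/3)\\
(2)&1-xs&\theta s&-(1-s^2)/4&\theta&-\theta x/3\\
(3)&1+x(3s^2-1)&3s-\theta s^2&-(1-s^2)^2/8&2\theta&-\theta(5+4x)/15\\
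\bottomrule
\end{array}
\]
In each row $l=(\hat x-x)L_2$ is SC1 a.e., and $k$ is log-spm because it is a product of nonnegative functions of one variable. In the last row the mean is zero for all $x$. Yet $U(\cdot,0)$ is constant while $U_1(\cdot,1)<0$. Hence $U_1$ is not SC1 in $\theta$ and $U$ is not SC2, so Propositions 6.1--6.3 of \citet{rs} need a proviso. The last row compares a risk-neutral agent, who is indifferent to a mean-preserving spread, with a risk-averse agent, who rejects it.

The cause is simple. If $k$ is identically zero at $\theta$, every log-spm inequality involving $\theta$ reads $0\le0$, so nothing links this agent to the others.

\section{Actions Affect Distribution}\label{sec-main}

Throughout this section, fix one of the cases (1)--(3).

\subsection{Sufficiency for $U_1$ to be SC1}

The first result corresponds to Propositions 6.1 and 6.2 of \citet{rs}. Here $k(s,\theta,x)$ is the kernel of $v(s,\theta,x)=u_\theta(\varphi(s,\theta),F(\cdot;x,\theta))$.

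\begin{prop}\label{prop-sc1}
Assume
\begin{enumerate}
\item[(a)] each $V_\theta$ is Hadamard differentiable;
\item[(b)] $L$ is SC2 in $(x;s)$ a.e.\ and differentiable in $x$;
\item[(c)] for each $x$, $k(s,\theta,x)$ is log-spm in $(s,\theta)$ a.e.
\end{enumerate}
Then $U_1(x,\cdot)$ is zero at the parameters where $L_2(\cdot;x)k(\cdot,\theta,x)=0$ a.e., and it is SC1 on the set of all other parameters. In particular, it is SC1 on $\Theta$ if the set of states where $k>0$ does not depend on $\theta$.
\end{prop}

\subsection{Sufficiency for $U$ to be SC2}

The main result corresponds to their Proposition 6.3. Given $\hat x>x$, say that the kernel \textbf{vanishes at} $\theta$ if $k(\cdot,\theta,\alpha)=0$ a.e.\ for every $\alpha$. In case (2), for instance, this means that local utility is constant across states along the whole segment.

\begin{prop}\label{prop-sc2}
Assume
\begin{enumerate}
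\item[(a)] each $V_\theta$ is Gateaux differentiable;
\item[(b)] $L$ is SC2 in $(x;s)$ a.e.;
\item[(c)] for each $\hat x>x$, $k$ is log-spm a.e.\ in $(s,\theta,\alpha)$, or in $(s,\theta,-\alpha)$.
\end{enumerate}
Then for each $\hat x>x$, the difference $U(\hat x,\cdot)-U(x,\cdot)$ is zero at the parameters where the kernel vanishes, and it is SC1 on the set of all other parameters. In particular, $U$ is SC2 in $(x;\theta)$ if no kernel vanishes at any $\theta$.
\end{prop}

\begin{remark}
Both propositions give weak single crossing with no proviso: a strictly positive value at $\theta$ is never followed by a strictly negative value at $\hat\theta>\theta$. The examples of Section \ref{sec-counter} show that the provisos cannot be dropped for SC1.
\end{remark}

\section{Conclusion}\label{sec-con}

Dropping independence makes marginal utility vary along the segment between two lotteries, but it does not call for a second aggregation theorem. After one integration over states, the two agents can be compared at each mixing weight with the same constant. Table \ref{tab} summarizes what each route to Proposition \ref{prop-sc2} needs beyond \eqref{deriv}. Because our proof never integrates over $\alpha$, it needs no boundedness or measurability of the kernel in that variable.

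\begin{table}[h]
\small
\begin{tabular}{lll}
\toprule
Route&Integrates over&Results invoked\\
\midrule
Raymond and Song&$s$ and $\alpha$&Theorem 2 of \citet{qs12}\\
Athey's lemmas&$s$ and $\alpha$&four functions theorem, variation diminishing\\
This paper&$s$&Fubini's theorem, mean value theorem\\
\bottomrule
\end{tabular}
\smallskip
\caption{Comparison of Proofs}\label{tab}
\end{table}

\section{Appendix: Preliminary Lemmas}\label{sec-lem}

Fix $\hat\theta>\theta$, write $l^\pm=\max(\pm l,0)$, and split the integral in \eqref{deriv} into gains and losses:
\[
P(\alpha)=\int l^+(s)\,k(s,\theta,\alpha)\,ds,\qquad
N(\alpha)=\int l^-(s)\,k(s,\theta,\alpha)\,ds.
\]
Define $\hat P$ and $\hat N$ in the same way with $\hat\theta$ in place of $\theta$.

\begin{lemma}\label{lm-states}
Suppose that $k$ is log-spm a.e.\ and that $l(s)>0>l(t)$ implies $s>t$ for almost all $(s,t)$. Then
\begin{equation}\label{four}
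P(\alpha)\,\hat N(\beta)\le\hat P(\alpha\vee\beta)\,N(\alpha\wedge\beta)
\qquad\text{for all }\alpha,\beta\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
For almost all $s>t$,
\begin{equation}\label{point}
k(s,\theta,\alpha)\,k(t,\hat\theta,\beta)\le k(s,\hat\theta,\alpha\vee\beta)\,k(t,\theta,\alpha\wedge\beta).
\end{equation}
Multiply by $l^+(s)\,l^-(t)$, which is zero for almost all other pairs, and integrate.
\end{proof}

\begin{lemma}\label{lm-const}
Let $P,N,\hat P,\hat N:[0,1]\to[0,\infty)$ satisfy \eqref{four}, with $P+N\not\equiv0$ and $\hat P+\hat N\not\equiv0$. Let $W$ and $\hat W$ be differentiable on $[0,1]$, with $W'=P-N$ and $\hat W'=\hat P-\hat N$. Then $W(1)\ge(>)\,W(0)$ implies $\hat W(1)\ge(>)\,\hat W(0)$.
\end{lemma}

\begin{proof}
Suppose instead that $W(1)\ge W(0)$ and $\hat W(1)\le\hat W(0)$, at least one strictly. Put
\[
I=\{W'>0\},\qquad J=\{\hat W'<0\}.
\]
If $I$ is empty, then $W$ is constant, so $P\equiv N$, and we take $I=\{P>0\}$ instead. Likewise, if $J$ is empty, then $\hat W$ is constant and we take $J=\{\hat N>0\}$. At most one replacement occurs, and both sets are now nonempty.

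Let $\alpha\in I$ and $\beta\in J$. Then $P(\alpha)$ and $\hat N(\beta)$ are positive, and $P(\alpha)\ge N(\alpha)$ and $\hat N(\beta)\ge\hat P(\beta)$, at least one strictly. So $P(\alpha)\hat N(\beta)>\hat P(\beta)N(\alpha)$, and \eqref{four} rules out $\alpha\le\beta$. It therefore reads $0<P(\alpha)\hat N(\beta)\le\hat P(\alpha)N(\beta)$. Hence $N>0$ on $J$, and $c=\sup_J\hat N/N$ satisfies
\[
0<\frac{\hat N(\beta)}{N(\beta)}\le c\le\frac{\hat P(\alpha)}{P(\alpha)}
\qquad\text{for all }\alpha\in I,\ \beta\in J.
\]
Taking equal arguments in \eqref{four} gives $P\hat N\le\hat PN$. Consequently,
\begin{align*}
\hat W'&\ge(\hat P/P)\,W'\ge cW'&&\text{on }I,\\
0\ge\hat W'&\ge(\hat N/N)\,W'\ge cW'&&\text{on }J,\\
\hat W'&\ge0\ge cW'&&\text{elsewhere}.
\end{align*}
In the second line, the first two inequalities show that $W'\le0$, which gives the third. Thus $\hat W-cW$ is nondecreasing, contrary to our supposition.
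\end{proof}

\section{Appendix: Proofs for Results in the Main Text}\label{sec-proofs}

\begin{proof}[Proof of Proposition \ref{prop-sc1}]
Fix $x$ and put $l=L_2(\cdot;x)$. Hadamard differentiability and \eqref{parts} give $U_1(x,\theta)=\int l(s)k(s,\theta,x)\,ds$. The function $l$ is the limit of a sequence of difference quotients, each SC1 a.e. If $l(s)>0>l(t)$, the same holds for some quotient, so $s>t$ outside a null set of pairs. Lemma \ref{lm-states}, with a kernel constant in $\alpha$, gives $P\hat N\le\hat PN$. If $lk$ is not a.e.\ zero at either parameter, this is equivalent to
\[
\frac{U_1(x,\theta)}{P+N}\le\frac{U_1(x,\hat\theta)}{\hat P+\hat N},
\]
which proves SC1. If the set where $k>0$ does not depend on $\theta$, then $lk=0$ a.e.\ either at every parameter or at none.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sc2}]
Fix $\hat x>x$. By \eqref{deriv}, the difference is zero wherever the kernel vanishes. Let $\hat\theta>\theta$ be two other parameters. Since $l$ is SC1 a.e., Lemma \ref{lm-states} gives \eqref{four}. Lemma \ref{lm-const}, with $W=W_\theta$ and $\hat W=W_{\hat\theta}$, then gives the result unless $P+N\equiv0$ or $\hat P+\hat N\equiv0$.

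If $P+N\equiv0$, then $W$ is constant. Since the kernel does not vanish at $\theta$, some $k(\cdot,\theta,\alpha)$ is positive on a subset of $\{l=0\}$ of positive measure. For almost all $(s,t)$ with $s$ in this subset and $l(t)<0$, SC1 gives $s>t$, and the right side of \eqref{point} is zero because $N\equiv0$. Hence $\hat N\equiv0$ and $\hat W(1)\ge\hat W(0)$, as required. Symmetrically, if $\hat P+\hat N\equiv0$, then $\hat W$ is constant, and \eqref{point} with $l(s)>0=l(t)$ gives $P\equiv0$, so $W(1)\le W(0)$.

If $k$ is log-spm in $(s,\theta,-\alpha)$, exchange $\vee$ and $\wedge$ throughout. Then \eqref{four} rules out $\alpha\ge\beta$ in the proof of Lemma \ref{lm-const}, and the rest is unchanged.
\end{proof}

\begin{remark}\label{rem-ae}
When $lk$ is integrable in $(s,\alpha)$, one may let the null sets involve the mixing weight as well, both in log-supermodularity and in the definition of vanishing. Then \eqref{four} holds for almost all $(\alpha,\beta)$. For small $\varepsilon$, the square $[\alpha,\alpha+\varepsilon]\times[\beta-\varepsilon,\beta]$ lies on one side of the diagonal. Averaging over it shows that \eqref{four} holds whenever $\alpha$ and $\beta$ are interior Lebesgue points of all four functions. The proof goes through on this set of full measure, because a differentiable function with an integrable derivative is the integral of that derivative (\citet[Theorem 7.21]{rudin}).
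\end{remark}

\end{document}
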